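\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{exmp}{Example}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{Short proofs that inductive elements and trapezohedra generate path chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Burfitt and Cutler introduced inductive elements as generators of the path chain
modules $\Omega_n(G;R)$ of a digraph, for all $n$ in characteristic $2$ and for
$n\leq3$ in characteristic $0$. We give a short proof of their theorem, based on
an elementary lemma about lists in an abelian group. The same proof covers every
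dimension over $\mathbb{Z}$ and in any prime characteristic. Read literally, the
original definition of inductive elements makes the theorem false, as we show by
an example. We treat both the version which the original argument uses and a
corrected version involving no choices.

We also prove, with no division into cases, that images of trapezohedra generate
$\Omega_3(G;R)$ for every commutative ring $R$.
\end{abstract}

\section{Introduction}

The path homology of a digraph $G$, due to Grigor'yan, Lin, Muranov, and
Yau~\cite{GLMY}, is computed from modules $\Omega_n(G;R)$ which are specified by
linear equations and come with no preferred generators. Over a field, and for $G$
without multisquares, Fu and Ivanov~\cite{FI} found bases in all dimensions.
Excluding double edges as well, Grigor'yan~\cite[Theorem 2.10]{Gr} had earlier
described $\Omega_3$ in terms of trapezohedra.

For arbitrary digraphs, Burfitt and Cutler~\cite{BC} build \emph{inductive
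elements} by gluing chains of dimension $n-1$ along chains of dimension $n-2$ and
appending a vertex. The gluing pattern is called a \emph{face multigraph}. Their
main theorem~\cite[Theorem 1.1]{BC} states that inductive elements generate
$\Omega_n(G;R)$ for all $n$ in characteristic $2$, and for $n\leq3$ in
characteristic $0$. Our purpose is to give a simpler proof.

One point in the definition needs attention first. A chain is \emph{strongly
connected} relative to two sets of lower dimensional chains if it can be glued
from them and every face multigraph which does this is connected.
In~\cite[Definition 5.1]{BC} the two sets consist of all inductive elements,
whereas in the proof~\cite[Theorem 5.2]{BC} they are bases. The difference
matters, since redundant generators allow a face multigraph to be padded until it
falls apart. Example~\ref{ex:literal} gives a digraph with $\Omega_3\neq0$ for
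which the literal definition leaves no inductive elements in dimension $3$.

Padding can be excluded in two natural ways, and we prove the theorem for both.
The first is to test only the face multigraphs with fewest vertices. This
involves no choices, and is what \emph{inductive element} will mean here
(Definition~\ref{def:inductive}). The second is to leave strong connectedness
unchanged and retain only a basis in each dimension, as the argument of~\cite{BC}
does.

\begin{theorem}[Corollaries~\ref{cor:main} and~\ref{cor:low}]\label{thm:main}
Let $G$ be a digraph, $R$ a commutative ring, and $n\geq0$. Suppose that $R$ has
prime characteristic, or that $R$ is additively torsion-free, or that $n\leq3$.
\begin{enumerate}[(1)]
\item The module $\Omega_n(G;R)$ is generated by inductive elements.
\item If $R$ has characteristic $0$ or $2$, then there are bases $B_j$ of
$\Omega_j(G;R)$ for $j\leq n$, starting from $B_{-1}=\emptyset$ and the vertex
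basis $B_0$, such that for $j\geq1$ every member of $B_j$ is
$(B_{j-1},B_{j-2})$-strongly connected.
\end{enumerate}
\end{theorem}

We keep the outline of~\cite{BC}: remove the last vertex, decompose, pair off the
faces, and pass to components. There the pairing comes from uniqueness of
expansion in a basis. This restricts the characteristic, and halts the induction
over $\Z$ once only a generating set is known. Lemma~\ref{lem:pairing} below
produces the pairing from any generating set of any abelian group. Part (1) is
then a single induction, in which no basis of a chain module is chosen and
magnitude homology plays no role. Part (2) comes from the special case in which
the generating set is a basis. With the definition corrected, the theorem answers
the first two open questions of~\cite{BC}. It also shows that multigraphs suffice
in odd characteristic, where~\cite{BC24} uses multihypergraphs.

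In dimension $3$ there is a more explicit statement.

\begin{theorem}[Section~\ref{sec:dim3}]\label{thm:trap}
For every digraph $G$ and commutative ring $R$, the images of the trapezohedron
elements under digraph maps $\mathbb{T}_t\to G$, $t\geq2$, generate
$\Omega_3(G;R)$.
\end{theorem}

For fields this is due to Li and Shen~\cite{LS}, who extend Grigor'yan's analysis
of minimal chains. For characteristic $0$ or $2$ it is~\cite[Theorem 1.4]{BC},
where it is deduced from a finer classification that we do not pursue. Both
arguments sort chains into several families and collapse a trapezohedron onto
each. We instead add irregular paths, which are zero, to turn a chain into a
matrix with vanishing row and column sums. Only one family then occurs.

Sections~\ref{sec:background} and~\ref{sec:structure} contain notation and
elementary facts. The main argument occupies Sections~\ref{sec:face}
and~\ref{sec:inductive}, and the proof of Theorem~\ref{thm:trap} is independent
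of those two sections. No result of~\cite{BC} is assumed.

\section{Background}\label{sec:background}

Fix a digraph $G$, without loops and possibly infinite, and a nonzero commutative
unital ring $R$. We write $k\subseteq R$ for the subring generated by $1$, so
that $k$ is $\Z$ or some $\Z_m=\Z/m\Z$. The notation $u\Rightarrow v$ means that
$u=v$ or $u\to v$. A pair of vertices $(u,v)$ for which this fails is a
\emph{gap}.

A sequence of vertices $e_{v_0,\dots,v_n}$ is \emph{allowed} if $v_{i-1}\to v_i$
for all $i$, and \emph{irregular} if $v_{i-1}=v_i$ for some $i$. We work in the
free $R$-module on all sequences modulo the irregular ones, with differential
\[
\partial e_{v_0,\dots,v_n}=\sum_{i=0}^n(-1)^ie_{v_0,\dots,\hat v_i,\dots,v_n}.
\]
The allowed $n$-paths span a free submodule $\A_n(G;R)$, and the module of
\emph{path chains} is
\[
\Omega_n(G;R)=\{x\in\A_n(G;R)\mid\partial x\in\A_{n-1}(G;R)\}.
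\]
All modules vanish in negative dimensions. We denote by $x(v_0,\dots,v_n)$ the
coefficient of $e_{v_0,\dots,v_n}$ in $x\in\A_n(G;R)$, taken to be zero if the
sequence is not allowed.

A \emph{digraph map} is a function $f$ on vertices such that $u\to v$ implies
$f(u)\Rightarrow f(v)$. Applying $f$ to each entry of a sequence commutes with
$\partial$ and sends an allowed path to an allowed path or to zero. It therefore
induces a map $f_\#$ of path chains.

For $t\geq2$ the \emph{trapezohedron} $\mathbb{T}_t$ has vertices $T,H,u_i,v_i$
and edges $T\to u_i$, $u_i\to v_i$, $u_i\to v_{i+1}$, $v_i\to H$, with $i$ read
modulo $t$. Its \emph{trapezohedron element} is
\[
T_t=\sum_{i=1}^t\bigl(e_{T,u_i,v_i,H}-e_{T,u_i,v_{i+1},H}\bigr)
\in\Omega_3(\mathbb{T}_t;R).
\]

\section{Structure of the path chain modules}\label{sec:structure}

The facts in this section are essentially known; compare~\cite[Lemma 4.1]{GLMY},
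\cite[Lemma 2.2]{Gr}, and~\cite[Section 3]{BC}. All of them can be read off from
the equations defining $\Omega_n(G;R)$.

\begin{lemma}\label{lem:equations}
An element $x\in\A_n(G;R)$ is a path chain if and only if
\begin{equation}\label{eq:gap}
\sum_w x(v_0,\dots,v_{i-1},w,v_{i+1},\dots,v_n)=0
\end{equation}
whenever $0<i<n$ and $(v_{i-1},v_{i+1})$ is a gap.
\end{lemma}

\begin{proof}
Deleting $v_i$ from an allowed path leaves an allowed or irregular sequence,
unless $0<i<n$ and $(v_{i-1},v_{i+1})$ is a gap. In that case the result is
regular and has exactly one gap between consecutive entries, whose position
determines $i$. Its coefficient in $\partial x$ is thus $(-1)^i$ times the sum
in~\eqref{eq:gap}. Sums which do not arise in this way have only zero terms.
\end{proof}

Each equation involves only paths with the same two endpoints. Hence
$\Omega_n(G;R)$ is the direct sum of the modules $\Omega_n^{a,b}(G;R)$ of path
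chains whose paths all run from $a$ to $b$. A nonzero chain $x$ whose paths all
end at one vertex $h(x)$, its \emph{head}, is called \emph{upper connected}.

Suppose that every path in $y\in\A_{n-1}(G;R)$ ends at a vertex with an edge to
$v$. The \emph{extension} $[y]^v$ is obtained by appending $v$ to each path. For
$n\geq1$, every chain with head $v$ has this form for a unique $y$. In the other
direction, let $\delta_u\colon\A_n(G;R)\to\A_{n-1}(G;R)$ send $e_{v_0,\dots,v_n}$
to $e_{v_0,\dots,v_{n-1}}$ if $n\geq1$ and $v_{n-1}=u$, and to zero otherwise.

\begin{lemma}\label{lem:extension}
An extension $[y]^v$ is a path chain if and only if $y$ is a path chain and
$\delta_uy=0$ for every gap $(u,v)$. Moreover, each $\delta_u$ preserves path
chains.
\end{lemma}

\begin{proof}
The equations~\eqref{eq:gap} for $[y]^v$ with $i<n-1$ are the equations for $y$.
Those with $i=n-1$ say that $\delta_uy=0$ for every gap $(u,v)$. For the last
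claim it suffices to consider a path chain $[y]^v$. Then $\delta_u[y]^v$ is the
part of $y$ ending at $u$, which is a path chain by the direct sum decomposition.
\end{proof}

By Lemma~\ref{lem:equations}, $\Omega_n(G;k)$ is the set of elements of
$\Omega_n(G;R)$ whose coefficients lie in $k$.

\begin{lemma}\label{lem:coefficients}
\leavevmode
\begin{enumerate}[(1)]
\item If $R$ has prime characteristic or is torsion-free, then $\Omega_n(G;k)$
generates $\Omega_n(G;R)$.
\item If $k$ is $\Z$ or a field, then every $k$-basis of $\Omega_n(G;k)$ is
linearly independent over $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The coefficients of $x\in\Omega_n(G;R)$ span a finitely generated
$k$-submodule of $R$, which by hypothesis has a basis $r_1,\dots,r_s$. Write
$x=\sum r_jx_j$ with $x_j\in\A_n(G;k)$. As the $r_j$ are independent, each $x_j$
satisfies~\eqref{eq:gap}.

(2) The sums~\eqref{eq:gap} embed $\A_n(G;k)/\Omega_n(G;k)$ in a free $k$-module,
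so this quotient is free. A basis of $\Omega_n(G;k)$ therefore extends to one of
$\A_n(G;k)$, which is an $R$-basis of $\A_n(G;R)$.
\end{proof}

\section{Extensions over face multigraphs}\label{sec:face}

We treat upper extensions only. The lower versions in~\cite{BC} follow by
reversing all edges and paths, which preserves the equations~\eqref{eq:gap}.

\subsection{Inductive structures}

A finite list in an abelian group is \emph{reduced} if no nonempty selection of
its terms has sum zero. For instance, a shortest list with a given sum and with
terms from a given set is reduced. The next definition
combines~\cite[Definitions 4.2--4.5]{BC}.

\begin{definition}\label{def:structure}
Let $n\geq1$, and let $E\subseteq\Omega_{n-1}(G;R)$ and
$E'\subseteq\Omega_{n-2}(G;R)$ be sets of upper connected chains. An
\emph{$(E,E')$-inductive structure} on a chain $x\in\Omega_n(G;R)$ with head $v$
consists of:
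\begin{enumerate}[(i)]
\item a list $x_1,\dots,x_m$ in $\pm E$, with $h(x_i)\to v$ for all $i$ and
$x_i\neq-x_j$ for $i\neq j$, such that $x=[x_1+\dots+x_m]^v$;
\item for each $i$ and each vertex $u$, a reduced list in $\pm E'$ with sum
$\delta_ux_i$, called the \emph{ridge decomposition} of $x_i$ at $u$;
\item for each gap $(u,v)$, a partition of the terms of the $m$ ridge
decompositions at $u$ into pairs $s,-s$, the members of each pair belonging to
different indices $i$.
\end{enumerate}
Its \emph{face multigraph} has vertices $1,\dots,m$ and, for each pair in (iii),
an edge joining the two indices. We apply graph terminology to the structure
through this multigraph. The chain $x$ is \emph{$(E,E')$-strongly connected} if
it has an inductive structure and all its inductive structures are connected.
\end{definition}

If $E$ and $E'$ have coefficients in $k$, then so has every chain occurring in
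the definition, and it is immaterial whether we work over $R$ or over $k$.

\begin{lemma}\label{lem:components}
Let $C$ be a connected component of an inductive structure on $x$. Then
$x_C=[\sum_{i\in C}x_i]^v$ is a path chain. If $x_C\neq0$, then the data indexed
by $C$ form an inductive structure on it.
\end{lemma}

\begin{proof}
No pair in (iii) has exactly one member in $C$. So the data restrict to $C$, and
$\sum_{i\in C}\delta_ux_i=0$ for every gap $(u,v)$. Now apply
Lemma~\ref{lem:extension}.
\end{proof}

\subsection{Existence of inductive structures}

The following lemma is the key step.

\begin{lemma}\label{lem:pairing}
Let $S=-S$ generate an abelian group, and let $y_1,\dots,y_m$ be elements with
sum zero. Then there are reduced lists $L_1,\dots,L_m$ in $S$, with sums
$y_1,\dots,y_m$, whose terms can be partitioned into pairs $s,-s$ with the
members of each pair in different lists.
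\end{lemma}

\begin{proof}
Consider all families of lists in $S$ with sums $y_1,\dots,y_m$, together with a
partition of their terms into opposite pairs, allowing pairs within a list. One
exists: choose $L_1,\dots,L_{m-1}$ with the right sums, and let $L_m$ consist of
the negatives of all their terms. Take a family with fewest terms.

Suppose that a nonempty selection $Z$ from some $L_i$ has sum zero. Pick a term
of $Z$, and let $L_j$ be the list containing its partner, possibly with $j=i$.
Move all of $Z$ to $L_j$. The chosen term and its partner now lie in the same
list, and we delete them. No list has changed its sum, which contradicts
minimality. So every list is reduced, and in particular no list contains both
members of a pair.
\end{proof}

\begin{proposition}\label{prop:existence}
Let $n\geq1$, and let $E$ and $E'$ be sets of upper connected chains generating
$\Omega_{n-1}(G;k)$ and $\Omega_{n-2}(G;k)$. Then every upper connected
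$x\in\Omega_n(G;k)$ has an $(E,E')$-inductive structure.
\end{proposition}

\begin{proof}
As $k$ is a quotient of $\Z$, the sets $E$ and $E'$ generate these modules as
abelian groups. By Lemma~\ref{lem:extension}, $x=[y]^v$ with
$y\in\Omega_{n-1}(G;k)$. Choose a reduced list $x_1,\dots,x_m$ in $\pm E$ with
sum $y$. No two of its terms are opposite. The terms whose heads have no edge to
$v$ sum to zero, so there are none. This gives (i).

By Lemma~\ref{lem:extension} again, each $\delta_ux_i$ lies in
$\Omega_{n-2}(G;k)$, and $\sum_i\delta_ux_i=0$ when $(u,v)$ is a gap. For such
$u$, Lemma~\ref{lem:pairing} with $S=\pm E'$ supplies (ii) and (iii). For the
other $u$, any reduced lists with sums $\delta_ux_i$ will do.
\end{proof}

\section{Inductive elements, generating sets, and bases}\label{sec:inductive}

\subsection{Generating sets}

\begin{definition}\label{def:inductive}
If $x$ has an $(E,E')$-inductive structure, let $\ell(x)$ be the least number of
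vertices in one. Call $x$ \emph{$(E,E')$-irreducible} if all its structures with
$\ell(x)$ vertices are connected.

Put $E_{-1}=\emptyset$ and $E_0=\{\pm e_v\mid v\text{ a vertex}\}$. For $n\geq1$
let $E_n$ be the set of all $(E_{n-1},E_{n-2})$-irreducible chains. The members
of $E_n$ are the \emph{inductive elements} of dimension $n$.
\end{definition}

This is~\cite[Definition 5.1]{BC} with ``irreducible'' in place of ``strongly
connected''. Splitting into irreducible chains is analogous to the decomposition
into minimal paths of Huang and Yau~\cite{HY}, and to that of integer vectors due
to Graver~\cite{Graver}.

\begin{theorem}\label{thm:step}
With $E$ and $E'$ as in Proposition~\ref{prop:existence}, the
$(E,E')$-irreducible chains generate $\Omega_n(G;k)$.
\end{theorem}

\begin{proof}
It is enough to treat an upper connected $x$, for which $\ell(x)$ is defined by
Proposition~\ref{prop:existence}. If $x$ is not irreducible, it has a
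disconnected structure with $\ell(x)$ vertices. Then $x=\sum_Cx_C$, summed over
the components, and Lemma~\ref{lem:components} gives $\ell(x_C)<\ell(x)$ whenever
$x_C\neq0$. Induction on $\ell(x)$ finishes the proof.
\end{proof}

\subsection{Bases}

The next statement contains~\cite[Theorem 5.2]{BC}. Its integral part adapts the
usual proof that subgroups of free abelian groups are free.

\begin{theorem}\label{thm:basis}
Suppose in addition that $k$ is $\Z$ or $\Z_2$ and that $E$ is a basis. Then the
$(E,E')$-irreducible chains are exactly the $(E,E')$-strongly connected ones, and
they include a basis of $\Omega_n(G;k)$.
\end{theorem}

\begin{proof}
A path chain $x$ with head $v$ has a unique expansion $x=\sum c_b(x)[b]^v$ over
those $b\in E$ with $h(b)\to v$. When $k=\Z_2$ we read $c_b(x)$ as $0$ or $1$.
Since opposite terms are forbidden, the list (i) of any structure on $x$ consists
of $|c_b(x)|$ copies of $\pm b$ for each $b$, with the sign of $c_b(x)$. All
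structures on $x$ thus have $\ell(x)=\sum|c_b(x)|$ vertices, proving the first
claim. Over $\Z_2$ the second follows from Theorem~\ref{thm:step}.

Over $\Z$, well-order $E$ and fix $v$. Say that a path chain $x$ with head $v$ is
\emph{led by} the largest $b$ with $c_b(x)\neq0$. For each $b$ which leads some
chain, choose $z_b$ led by $b$ with $c_b(z_b)>0$, minimising first $c_b(z_b)$ and
then $\ell(z_b)$. The $z_b$ are independent. By division with remainder, any
chain led by $b$ differs from a multiple of $z_b$ by zero or by a chain with a
smaller leader. So the $z_b$ form a basis of $\bigoplus_a\Omega_n^{a,v}(G;\Z)$.
If $z_b$ had a disconnected structure, a component containing a copy of $b$ would
give, by Lemma~\ref{lem:components}, a path chain $z$ led by $b$ with
$0<c_b(z)\leq c_b(z_b)$ and $\ell(z)<\ell(z_b)$. This contradicts the choice of
$z_b$.
\end{proof}

\begin{corollary}\label{cor:main}
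Both conclusions of Theorem~\ref{thm:main} hold whenever $\Omega_j(G;k)$
generates $\Omega_j(G;R)$ for all $j\leq n$. In particular, they hold for all $n$
if $R$ has prime characteristic or is torsion-free.
\end{corollary}

\begin{proof}
Starting from the vertices, induction on $j$ with Theorem~\ref{thm:step} shows
that $E_j$ generates $\Omega_j(G;k)$. For $k=\Z$ or $\Z_2$, induction with
Theorem~\ref{thm:basis} gives bases $B_j$ of $\Omega_j(G;k)$ consisting of
$(B_{j-1},B_{j-2})$-strongly connected chains. By hypothesis these sets generate
$\Omega_j(G;R)$, and $B_j$ is independent over $R$ by
Lemma~\ref{lem:coefficients}(2). The last sentence follows from
Lemma~\ref{lem:coefficients}(1).
\end{proof}

\section{Explicit generators of \texorpdfstring{$\Omega_3(G;R)$}{the 3-chains}}
\label{sec:dim3}

In this section $R$ is arbitrary. The second half of the following proof is the
classical decomposition of a flow on a bipartite graph into cycles.

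\begin{proof}[Proof of Theorem~\ref{thm:trap}]
It suffices to treat $x\in\Omega_3^{a,b}(G;R)$. Call a pair of vertices $(p,q)$
\emph{admissible} if $a\Rightarrow p\Rightarrow q\Rightarrow b$. We regard a
formal $R$-linear combination of admissible pairs as a matrix, with $(p,q)$ in
row $p$ and column $q$. Let $\pi$ be the linear map from such matrices to
$\A_3(G;R)$ given by $\pi(p,q)=e_{a,p,q,b}$.

The matrix $X=\sum x(a,p,q,b)\,(p,q)$ satisfies $\pi(X)=x$. Let $r_p$ and $c_q$
be its row and column sums, and put $s=\sum r_p=\sum c_q$. If $r_p\neq0$, then
$a\to p$, and $p\Rightarrow b$ by~\eqref{eq:gap}. Likewise $c_q\neq0$ implies
$a\Rightarrow q\to b$. Define
\[
Y=X-\sum_{r_p\neq0}r_p\,(p,b)-\sum_{c_q\neq0}c_q\,(a,q)
+s\bigl((a,w)-(w,w)+(w,b)\bigr),
\]
where $w$ is any vertex with $r_w\neq0$; if there is none, then $s=0$ and the
last term is omitted. All the added pairs are admissible and give irregular
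paths, so $\pi(Y)=x$. Written as formal combinations of vertices, the row sums
and the column sums of $Y$ are
\begin{align*}
\textstyle\sum r_p\,p-\sum r_p\,p-sa+s(a-w+w)&=0,\\
\textstyle\sum c_q\,q-sb-\sum c_q\,q+s(w-w+b)&=0.
\end{align*}

View the nonzero entries of $Y$ as the edges of a finite bipartite graph between
rows and columns. No vertex has degree one. If $Y\neq0$, there is therefore a
cycle $q_1,p_1,\dots,q_t,p_t$ with $t\geq2$, alternating between columns and
rows. With indices modulo $t$, the matrix
\[
D=\sum_{i=1}^t\bigl((p_i,q_i)-(p_i,q_{i+1})\bigr)
\]
has zero row and column sums, and subtracting a suitable multiple of it from $Y$
reduces the number of nonzero entries. By induction, $Y$ is a linear combination
of such matrices $D$. Finally, admissibility of the pairs in $D$ says precisely
that
\[
T\mapsto a,\qquad u_i\mapsto p_i,\qquad v_i\mapsto q_i,\qquad H\mapsto b
\]
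is a digraph map $f\colon\mathbb{T}_t\to G$, and $\pi(D)=f_\#(T_t)$.
\end{proof}

The remaining case of Theorem~\ref{thm:main} follows. It includes the rings of
characteristic $0$ with additive torsion, which are not flat over $\Z$.

\begin{corollary}\label{cor:low}
For $n\leq3$, both conclusions of Theorem~\ref{thm:main} hold with no further
assumption on $R$.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:main} we need only generators of $\Omega_j(G;R)$ with
coefficients in $k$, for $j\leq3$. For $j\leq1$ take the vertices and the edges.
By Lemma~\ref{lem:equations}, $\Omega_2^{a,b}(G;R)$ is generated by the
differences of allowed paths $e_{a,u,b}$ if $(a,b)$ is a gap, and by these paths
themselves otherwise. For $j=3$ use Theorem~\ref{thm:trap}.
\end{proof}

\section{Examples}\label{sec:examples}

The first example shows why~\cite[Definition 5.1]{BC} cannot be used as written.

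\begin{exmp}\label{ex:literal}
Let $R$ have characteristic $0$ or $2$. Define sets $\bar E_n$ by the recursion
of Definition~\ref{def:inductive}, but with ``strongly connected'' in place of
``irreducible''. Let $G$ have eight vertices and edges
\[
a\to u_i,\qquad u_i\to v_j,\qquad v_j\to b\qquad(i,j=1,2,3).
\]
By Lemma~\ref{lem:equations}, the coefficients $x_{ij}=x(a,u_i,v_j,b)$ identify
$\Omega_3(G;R)$ with the $3\times3$ matrices having zero row and column sums, a
free module of rank $4$. We show that $\bar E_3$ is empty.

The set $\bar E_1$ consists of the edges, up to sign. For $i=1,2$, the square
$S_{ij}=e_{a,u_i,v_j}-e_{a,u_3,v_j}$ lies in $\bar E_2$, as its only structure
has two vertices joined by an edge. Suppose that $x\in\bar E_3$. Its matrix is
nonzero, with entries in $k$. At least two rows are nonzero, and by symmetry we
may assume that the first two are. Since the third row is minus their sum,
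\[
x=\Bigl[\,\sum_jx_{1j}S_{1j}+\sum_jx_{2j}S_{2j}\Bigr]^b.
\]
List $|x_{ij}|$ copies of $\pm S_{ij}$, with the sign of $x_{ij}$, reading
$x_{ij}$ as $0$ or $1$ when $k=\Z_2$. No two terms are opposite. As row $i$ has
sum zero, its terms can be grouped into couples $S_{ij},-S_{il}$. The nonzero
ridges of $S_{ij}$ are $e_{a,u_i}$ and $-e_{a,u_3}$, and those of $-S_{il}$ are
their negatives. Pairing ridges within each couple gives an
$(\bar E_2,\bar E_1)$-inductive structure on $x$ whose components are the
couples. There are at least two, so $x$ is not strongly connected, a
contradiction.

Since $G$ is isomorphic to its reverse, the lower version of $\bar E_3$ is empty
too.
\end{exmp}

The second shows that for $n\geq4$ some hypothesis on $R$ is needed in
Theorem~\ref{thm:main}.

\begin{exmp}
Fu and Ivanov~\cite[\S5.4]{FI} construct a digraph $\mathcal{G}$ with
$\Omega_4(\mathcal{G};\mathbb{Q})=0$ and $\Omega_4(\mathcal{G};\Z_2)\neq0$. Take
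$R=\Z\times\Z_2$, so that $k=\Z$. Then $\Omega_4(\mathcal{G};R)\neq0$, while any
inductive element of dimension $4$ would lie in $\Omega_4(\mathcal{G};\Z)=0$.
\end{exmp}

\end{document}
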